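\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\R}{\mathcal{R}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Av}{\mathsf{S}}
\newcommand{\Sh}{\mathsf{T}}
\newcommand{\kt}{\tilde{K}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{Unitary dynamics and classical limit of loop quantum $f(R)$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loop quantization of 4-dimensional metric $f(\R)$ theories is carried through to the physical level, without symmetry reduction and without reference matter. With $f'(\R)$ as time, the Hamiltonian constraint is replaced by a time-dependent Hamiltonian. We construct this operator on the diffeomorphism invariant Hilbert space and prove that it is essentially self-adjoint and generates a unique unitary evolution. We then prove that this evolution reproduces the $f(\R)$ field equations. For every analytic solution on the 3-torus with timelike $\nabla\R$, there are physical states whose expectation values converge to the solution on a finite time interval, when first $\hbar\to0$ and then the graph is refined. The same holds for scalar-tensor theories with $\omega>-3/2$. The unitary theory extends to regular branches of Horndeski gravity and its generalizations, where we prove convergence of all initial time derivatives, and convergence over finite times for homogeneous solutions.
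\end{abstract}

\maketitle

\section{Introduction}

Loop quantum gravity (LQG) quantizes geometry without a background metric \cite{Th07,As04}. It was designed for general relativity (GR), but its kinematics needs only a phase space of $su(2)$-connections and densitized triads. The method can therefore be tried on the modified theories by which cosmologists describe inflation and dark energy. The simplest of these are the metric $f(\R)$ theories \cite{So}. They are contained in the scalar-tensor theories and in the much larger Horndeski class \cite{Ho74}.

Zhang and Ma \cite{Zh11a,Zh11b} found a connection formulation of $f(\R)$ gravity, quantized it with a polymer scalar field, and defined Hamiltonian and master constraint operators. They extended this to scalar-tensor theories \cite{Zh11c}, and later developments are reviewed in \cite{Bo24}. The physical Hilbert space and the semiclassical analysis were left open in \cite{Zh11b}. A standard route to the physical level is to use a scalar field as a clock \cite{RS94,KR95}. For GR with a massless scalar field this gives a time-independent square-root Hamiltonian \cite{Do10,Al15}, whose self-adjointness was studied in a restricted setting in \cite{Zh18}. The work closest to ours is that of Yuan, Li, Li and Ma \cite{Yu26}. They deparametrized scalar-tensor gravity by its own scalar field, obtained a quantum evolution in discrete time, and worked out the Brans-Dicke cosmological model. The classical reductions in the Jordan and Einstein frames are compared in \cite{Ta26}. On the semiclassical side, coherent state expectation values of the GR constraints were computed in \cite{Gi07}. For GR with dust, lattice equations of motion with the correct formal continuum limit were derived in \cite{Ha20}. To our knowledge, neither unitarity of the evolution nor convergence of its solutions has been proved for a modified gravity theory in full LQG.

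We will prove both for $f(\R)$ gravity, assuming only that $f$ is smooth with $f'>0$ and $f''\neq0$. Two difficulties have to be overcome. First, the scalar potential makes the Hamiltonian time dependent, so the spectral theorem does not provide the evolution. We quantize in spinor variables, where the commutator of the Hamiltonian with the total spin is known exactly and grows only linearly. Secondly, the spatial curvature stands under a square root, so the lattice equations contain fourth differences which cancel only in the continuum. We average the radicand over the graph at a scale that shrinks slowly under refinement, and control the result by the constraint algebra. All regulators are tied to the graph and disappear as it is refined, so a single operator serves for all solutions. The proof of unitarity also covers Horndeski theories.

Several tools are taken from earlier work. These are graph-preserving quantization of a reduced phase space \cite{Gi10}, spinor variables \cite{Fr10,Li12}, coherent state quantization of LQG operators \cite{Al15b}, the commutator method \cite{Fa74}, the classical limit along coherent states \cite{He74}, constraint propagation equations \cite{Fr97}, and analytic norms of shrinking radius \cite{Le97}.

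Section \ref{sec:cl} derives the reduced connection dynamics, and section \ref{sec:hil} describes the physical Hilbert space. In section \ref{sec:ham} we construct the Hamiltonian and establish its properties (i)--(iii). The classical limit, stated as (iv)--(vi), is the subject of section \ref{sec:sc}, with the lattice estimates given in the Appendix. Section \ref{sec:con} contains a summary and the limitations of the results. Spatial indices are $a,b,\dots$ and internal indices are $i,j,\dots$. We set $8\pi G=1$ and take $\gamma>0$ and $0<\hbar\le1$. The letter $C$ denotes a constant that may change from line to line.

\section{Reduced connection dynamics for $f(R)$ theory}\label{sec:cl}

We start from the scalar-tensor action
\be
S=\frac12\int d^4x\sqrt{-g}\Big[\phi\R-\frac{\omega(\phi)}{\phi}\nabla_\mu\phi\nabla^\mu\phi-\xi(\phi)\Big],\label{action}
\ee
where $\omega$ and $\xi$ are smooth on an open interval $I\subset(0,\infty)$ and $\beta\equiv1+2\omega/3>0$. Metric $f(\R)$ gravity is the case $\omega=0$, $\phi=f'(\R)$, $\xi=\phi\R-f(\R)$.

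Consider a slab of spacetime foliated by compact spacelike level surfaces $\Sigma$ of $\phi$. In $f(\R)$ gravity these are the surfaces of constant $\R$. We choose $\tau=\phi$ as the time coordinate and orient time accordingly. No field equation is lost by making this choice in the action. Indeed, the Noether identity expresses the equation of $\phi$, multiplied by $\nabla_\mu\phi$, as the divergence of the metric equation \cite{Mo16}.

Let $h_{ab}$ be the 3-metric and $N,N^a$ the lapse and shift. Let $K_{ij}$ and $r_{ij}$ be the triad components of the extrinsic curvature and of the spatial Ricci tensor, with traces $K$ and $R$. Up to a total derivative, the Lagrangian density is $N\sqrt h\,\mathcal L$ with
\be
\mathcal L=\frac\tau2(K_{ij}K_{ij}-K^2+R)-\frac KN+\frac{\omega}{2\tau N^2}-\frac\xi2.\label{Lst}
\ee
More generally, we allow any smooth rotation invariant function $\mathcal L(\tau,N,K_{ij},r_{ij})$. The Horndeski theories and their extension in \cite{Gl15} are of this form, with
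\ba
\mathcal L&=&a_2+a_3K+a_4(K^2-K_{ij}K_{ij})+b_4R\nn\\
&&+\,a_5(K^3-3KK_{ij}K_{ij}+2K_{ij}K_{jl}K_{li})+b_5K_{ij}(r_{ij}-\tfrac12R\delta_{ij})\label{Lh}
\ea
and coefficients depending on $\tau$ and $N$ \cite{Gl15}.

Write the momentum of $h_{ab}$ as $p^{ab}=\frac{\sqrt h}2(k^{ab}-h^{ab}\tr k)$, put $V_a=-2D^bp_{ab}$, and consider
\ba
S'&=&\int d\tau\,d^3x\,\big[p^{ab}\dot h_{ab}-N^aV_a-\sqrt h\,W\big],\nn\\
W&=&N\big[(k_{ij}-\delta_{ij}\tr k)K_{ij}-\mathcal L\big],
\ea
with $N$ and $K_{ij}$ independent. Variation of $p^{ab}$ gives $\dot h_{ab}-2D_{(a}N_{b)}=2NK_{ab}$, which returns the original action. The fields $N$ and $K_{ij}$ enter $S'$ algebraically. By a \emph{regular branch} we mean a smooth, rotation covariant solution $N>0$, $K_{ij}$ of
\be
\partial W/\partial N=0,\qquad\partial W/\partial K_{ij}=0,\label{branch}
\ee
defined on a rotation invariant open set $\mathcal O$ of triples $(\tau,k,r)$. The implicit function theorem provides one near each isotropic solution of (\ref{branch}) at which the Hessian of $W$ in $(N,K_{ij})$ is invertible. Let $G(\tau,k,r)$ be the value of $W$ on the branch. Since $W$ is stationary there, the field equations on the branch are $V_a=0$ and Hamilton's equations for
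\be
H(\tau)=\int_\Sigma d^3x\sqrt h\,G(\tau,k,r).\label{Hcl}
\ee
From now on we use coordinates with zero shift.

For (\ref{Lst}) the branch is explicit. The second equation in (\ref{branch}) gives $\tau K_{ij}=k_{ij}-\delta_{ij}/2N$, and then
\be
W=\frac{\tr k}\tau-\frac{N\Delta}{3\tau}-\frac{3\beta}{4\tau N},\qquad
\Delta\equiv\frac32\big[(\tr k)^2-k_{ij}k_{ij}+\tau^2R-\tau\xi(\tau)\big].
\ee
The first equation gives $N=\frac32\sqrt{\beta/\Delta}$. Hence all spacetimes under consideration lie on one branch $\mathcal O=\{\Delta>0\}$, and
\be
H(\tau)=\frac1\tau\int_\Sigma d^3x\big(\ell-\sqrt{\beta\Theta}\big),\qquad\ell\equiv\sqrt h\,\tr k,\quad\Theta\equiv h\Delta.\label{Hst}
\ee

We now pass to the variables of \cite{Zh11b},
\be
E^a_i=\sqrt h\,e^a_i,\qquad A^i_a=\Gamma^i_a+\gamma\kt^i_a,\qquad\{A^i_a(x),E^b_j(y)\}=\gamma\delta^b_a\delta^i_j\delta(x,y),
\ee
where $\Gamma^i_a$ is the spin connection and $k_{ij}=\kt_a^{(i}e^a_{j)}$. The antisymmetric part of $\kt$ is removed by the Gaussian constraint $\mathcal G=\partial_aE^a+A_a\times E^a=0$. The brackets of $(h_{ab},p^{ab})$ are reproduced up to a term linear in $\mathcal G$ in $\{p^{ab},p^{cd}\}$ \cite{Th07}. This transformation does not involve the dynamics, so it applies to every branch.

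In summary, each branch is an $su(2)$-connection dynamics with only the Gaussian and diffeomorphism constraints, and with the invariant Hamiltonian (\ref{Hcl}).

\section{Physical Hilbert space of $f(R)$ theory}\label{sec:hil}

The remaining constraints are those solved by group averaging in LQG. The physical Hilbert space is therefore the gauge and diffeomorphism invariant space of pure geometry \cite{As04},
\be
\hil_{\rm phys}=\bigoplus_{[\alpha]}\hil_\alpha.
\ee
The sum is over diffeomorphism classes of graphs. The space $\hil_\alpha$ consists of the square integrable functions of the edge holonomies that have nonzero spin on every edge and are invariant under gauge transformations and graph symmetries. We write $\mathcal D$ for the finite span of the invariant spin-network states. Since $\phi$ is now the time, $\phi^{-1}$ and $\xi(\phi)$ are numbers, and no polymer scale is needed to represent them.

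We describe $\hil_\alpha$ by spinors, following \cite{Fr10,Li12}. Assign $z_e,\tilde z_e\in\mathbb C^2$ to the source and target of each edge $e$, with $\{z^A,\bar z^B\}=-i\delta^{AB}$. Together they form a point $z\in\mathbb C^d$, where $d$ is four times the number of edges. Let $\varepsilon$ be the matrix with rows $(0,-1)$ and $(1,0)$. Let $\mathsf u(z_e)\in SU(2)$ have the columns $z_e/|z_e|$ and $\varepsilon\bar z_e/|z_e|$. The fluxes at the two ends and the holonomy are
\be
X_e^i=\frac\gamma2z_e^\dagger\sigma_iz_e,\qquad\tilde X_e^i=\frac\gamma2\tilde z_e^\dagger\sigma_i\tilde z_e,\qquad g_e=\mathsf u(z_e)\,\varepsilon\,\mathsf u(\tilde z_e)^{-1}.\label{spinor}
\ee
Symplectic reduction by the matching constraint $|z_e|=|\tilde z_e|\neq0$ gives $T^*SU(2)$ minus its zero section \cite{Fr10}. On it $\tilde X_e=-\Ad(g_e^{-1})X_e$, and the only nonzero brackets are
\be
\{g_e,X^i_e\}=-\tfrac i2\gamma\sigma_ig_e,\qquad\{X^i_e,X^j_e\}=\gamma\epsilon_{ijl}X^l_e.\label{hf}
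\ee

The spinors are quantized on the Fock space of $d$ oscillators, with $\hat z_e=\sqrt\hbar\,\mathsf a$ and $\hat{\tilde z}_e=\sqrt\hbar\,\tilde{\mathsf a}$. For $\eta,\tilde\eta\in\mathbb C^2$, the map
\be
\sqrt{2j+1}\,(\eta^Tg\tilde\eta)^{2j}\longmapsto\frac1{(2j)!}(\eta^T\varepsilon\,\mathsf a^\dagger)^{2j}(\tilde\eta^T\tilde{\mathsf a}^\dagger)^{2j}|0\rangle
\ee
identifies $L^2(SU(2))$ unitarily and equivariantly with the states that have equal numbers of quanta at the two ends \cite{Li12}. Inversion of $g$ exchanges the two spinors and changes the sign of one of them.

Let $\K_\alpha\subset U(d)$ be the compact group generated by the phases $(z_e,\tilde z_e)\to(e^{i\theta}z_e,e^{-i\theta}\tilde z_e)$, the $SU(2)$ rotations at the vertices, and the graph symmetries. Let $\Pi$ project onto the states with at least one quantum on each edge. Then $\hil_\alpha$ is the $\K_\alpha$-invariant part of the range of $\Pi$.

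The normalized coherent states $|z\rangle$ satisfy
\be
\langle z|z'\rangle=e^{(2z^\dagger z'-|z|^2-|z'|^2)/2\hbar},\qquad|\langle z|z'\rangle|=e^{-|z-z'|^2/2\hbar}.\label{overlap}
\ee
We quantize a polynomially bounded measurable function $b$ by
\be
\hat b=\int b(z)\,|z\rangle\langle z|\,d\lambda(z),\qquad d\lambda=\frac{d^{2d}z}{(\pi\hbar)^d}.\label{toep}
\ee
This gives exactly the flux operators of LQG. It gives the holonomy operator up to the factor $\sqrt{(2j+1)(2j+2)}\,\Gamma(2j+\frac52)^2/\Gamma(2j+3)^2=1+O(1/j)$ between spins $j$ and $j+\frac12$. If $b$ is $\K_\alpha$-invariant, then $\Pi\hat b\Pi$ acts in $\hil_\alpha$.

Two properties of (\ref{toep}) will be used repeatedly. Put $\nu(z)=|z|^2$ and $Z=1+\hat\nu$. On $\hil_\alpha$ we have $Z=1+4\hbar\sum_e(j_e+1)$, so $Z$ has compact inverse. Radial integration gives $\widehat{\nu^l}=\hat\nu(\hat\nu+\hbar)\cdots(\hat\nu+(l-1)\hbar)$. Thus, if $|b|\le(1+\nu)^{l/2}$ for an integer $l$,
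\be
\|\hat b\psi\|^2\le\int|b|^2\,|\langle z|\psi\rangle|^2d\lambda\le C\|Z^{l/2}\psi\|^2,\label{bound}
\ee
with $C$ independent of $\hbar$. Next, let a prime denote the derivative along the overall phase rotation $z\to e^{i\theta}z$. Since $\hat\nu$ generates this rotation on coherent states, we have exactly
\be
[Z,\hat b]=i\hbar\,\widehat{b'}\label{comm}
\ee
between eigenstates of $Z$.

\section{Quantum Hamiltonian of $f(R)$ theory}\label{sec:ham}

We first express the Hamiltonian through holonomies and fluxes, using only the combinatorics of the graph. A \emph{chart} at a vertex $v$ is an injective, incidence preserving map of the cubic grid $\{0,1,2,3\}^3$ into $\alpha$ that sends the origin to $v$. We write $\langle\cdot\rangle_v$ for the average over all charts at $v$, and set it to zero if there are none.

In a chart, let $X^a(y)$ be the flux at the $y$-end of the edge from $y$ to $y+e_a$, and let $g_a(y)$ be the holonomy along this edge. Define a metric at $y$ by
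\be
h=|\det X|,\qquad h\,h^{ab}=X^a\cdot X^b.
\ee
Define $\Gamma^c_{ab}$ and $R_{ab}$ at the origin by the usual coordinate formulas, with the first and second derivatives of $h_{ab}$ replaced by forward differences. Let $X_b$ be the basis dual to $X^b$, and put
\ba
\kt_a&=&\frac1{2\gamma}\sum_bX_b\times\Big[\Ad(g_a)X^b(e_a)-X^b+\Gamma^b_{ac}X^c-\Gamma^c_{ac}X^b\Big],\nn\\
k_{ij}&=&\frac{\kt_a^{(i}X^a_{j)}}{\sqrt h},\qquad r_{ij}=\frac{R_{ab}X^a_iX^b_j}h,\label{latk}
\ea
where fields without an argument are taken at the origin. In the continuum the square bracket is the full covariant derivative of $E^b$, which equals $\gamma\kt_a\times E^b$. The identity $\sum_bE_b\times(\kt_a\times E^b)=2\kt_a$ then explains the first line. We also need the flux scale
\be
s=\sum_b|X^b(0)|+\sum_{a,b}|X^b(e_a)|.
\ee

The classical Hamiltonian is undefined outside $\mathcal O$ and on degenerate triads, so any quantization has to extend it. Fix smooth rotation invariant functions $\zeta_m$, $m=1,2,\dots$, of compact support in $\mathcal O\times(0,\infty)$, which equal $1$ on any given compact set for all large $m$. On a graph with $m$ vertices put $\chi=\zeta_m(\tau,k,r,h/s^3)$. Set $\chi=0$ where a determinant needed in (\ref{latk}) vanishes. For an arbitrary regular branch we define
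\be
H^{\rm loc}_\alpha=\sum_v\big\langle\chi\sqrt h\,G(\tau,k,r)\big\rangle_v.\label{Hloc}
\ee

For $f(\R)$ and scalar-tensor theories we use instead an averaged square root. Let $\Av$ be the spectral projection of the graph Laplacian, $F\mapsto\sum_{v'\sim v}[F(v)-F(v')]$, onto the eigenvalues not exceeding $m^{-2/3}(\ln m)^4$. Fix $F_m\in C_c^\infty(0,\infty)$ with $F_m(y)=\sqrt y$ for $1/m\le y\le m$. We define
\ba
H^{\rm av}_\alpha&=&\frac1\tau\sum_v\Big[\ell_v-\sqrt{\beta w}\,F_m\big((\Av\Theta)_v/w\big)\Big],\label{Hav}\\
\ell_v&=&\langle\chi\sqrt h\,\tr k\rangle_v,\qquad\Theta_v=\langle\chi h\Delta\rangle_v,\qquad w=(\gamma\nu/m)^3.\nn
\ea
Where the cutoffs are inactive, $w$ cancels and the second term is $\sqrt{\beta(\Av\Theta)_v}$.

Let $H_\alpha$ be either (\ref{Hloc}) or (\ref{Hav}). It is real, measurable, continuous in $\tau$ and $\K_\alpha$-invariant. It also satisfies
\be
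|H_\alpha|\le C(1+\nu)^{3/2},\qquad|H_\alpha'|+|H_\alpha''|\le C(1+\nu).\label{growth}
\ee
To see this, note that the phase rotation leaves all fluxes fixed, and hence also $h$, $r$, $s$ and $w$. It acts on the holonomies by
\be
g_e\to\mathsf u(z_e)\,{\rm diag}(e^{2i\theta},e^{-2i\theta})\,\varepsilon\,\mathsf u(\tilde z_e)^{-1},
\ee
with bounded derivatives. On the support of $\chi$ we have $s^3/C\le h\le s^3$, and so $|X_b|\le C/s$. Eq.~(\ref{latk}) then gives $|k'|+|k''|\le Cs^{-1/2}$. Therefore a term of (\ref{Hloc}), or of $\ell_v$, is bounded by $Cs^{3/2}$, and its first two derivatives are bounded by $C(s+s^{1/2})$. Here $s\le C\nu$. In the same way $|\Theta_v'|\le C\nu^{5/2}$ and $|\Theta_v''|\le C(\nu^{5/2}+\nu^2)$. As $w$ is proportional to $\nu^3$, the second term of (\ref{Hav}) is bounded by $C\nu^{3/2}$ and its first two derivatives by $C(\nu+\nu^{1/2})$. This proves (\ref{growth}).

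The Hamiltonian operator on $\mathcal D$ is
\be
\hat H(\tau)=\bigoplus_{[\alpha]}\Pi\hat H_\alpha(\tau)\Pi.
\ee
It is symmetric and does not depend on the representatives $\alpha$. By a weak solution of the Schr\"odinger equation we mean a locally bounded curve $\psi(\tau)$ with $i\hbar\frac d{d\tau}\langle\varphi|\psi\rangle=\langle\hat H(\tau)\varphi|\psi\rangle$ for all $\varphi\in\mathcal D$. We will prove the following properties.

(i) There is a strongly continuous unitary propagator $U(\tau,\tau')$ on $\hil_{\rm phys}$, $\tau,\tau'\in I$, such that the weak solutions are exactly the curves $U(\tau,\tau')\psi$.

(ii) In each $\hil_\alpha$ the propagator preserves the domain of $Z^2$, solves the Schr\"odinger equation strongly on it, and satisfies
\be
\|Z^2U(\tau,\tau')\psi\|\le e^{C|\tau-\tau'|}\|Z^2\psi\|,\label{moment}
\ee
with $C$ depending on $\alpha$ but not on $\hbar$.

(iii) For each $\tau$, $\hat H(\tau)$ is essentially self-adjoint on $\mathcal D$.

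It suffices to work in one $\hil_\alpha$. By (\ref{bound}) and (\ref{growth}), $\hat H(\tau)Z^{-3/2}$ is uniformly bounded. It is strongly continuous in $\tau$ by dominated convergence. Let $P_L$ be the finite rank projection onto $Z\le L$. For $\psi$ in the domain of $Z^2$, let $\psi_L(\tau)$ solve the Schr\"odinger equation for $H_L=P_L\hat HP_L$ with $\psi_L(\tau')=P_L\psi$. Since $Z$ commutes with $\Pi$ and $P_L$, Eq.~(\ref{comm}) gives
\be
[Z^2,H_L]=P_L\Pi\Big(2i\hbar\,\widehat{H_\alpha'}\,Z-\hbar^2\widehat{H_\alpha''}\Big)\Pi P_L.
\ee
By (\ref{bound}) and (\ref{growth}), $\|[Z^2,H_L]\psi_L\|\le C\hbar\|Z^2\psi_L\|$. Hence
\be
\Big|\frac d{d\tau}\|Z^2\psi_L\|^2\Big|\le\frac2\hbar\big|\langle Z^2\psi_L|[Z^2,H_L]\psi_L\rangle\big|\le2C\|Z^2\psi_L\|^2,
\ee
and $\psi_L$ obeys the bound (\ref{moment}) uniformly in $L$.

It follows that $\dot\psi_L$ is bounded uniformly in $L$. By interpolation, the curves $Z^{3/2}\psi_L$ are equicontinuous. They take values in a compact set because $Z^{-1/2}$ is compact. By the Arzel\`a-Ascoli theorem a subsequence converges locally uniformly. Passing to the limit in the integrated equation, we obtain a strong solution $\psi(\tau)$ that has constant norm and obeys (\ref{moment}).

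Now let $\varphi(\tau)$ be any weak solution. Then
\be
i\hbar\frac d{d\tau}\langle P_L\psi|\varphi\rangle=\langle(\hat HP_L-P_L\hat H)\psi|\varphi\rangle,
\ee
and the right side tends to zero boundedly as $L\to\infty$. So $\langle\psi|\varphi\rangle$ is constant. As $\psi$ can be prescribed in a dense set at any time, a weak solution is determined by its value at one time. The solution maps are therefore linear isometries that obey the composition law. They extend to the unitary propagator, which proves (i) and (ii).

For (iii), apply the same argument to the Hamiltonian frozen at one time. If $\hat H^*\varphi=\pm i\varphi$, then $e^{\pm\tau/\hbar}\varphi$ is a weak solution. Its norm must be constant, so $\varphi=0$.

In conclusion, the quantum evolution exists on all of $I$ and requires no boundary condition at infinite spin. For any smooth rotation invariant function $B(\tau,k,r)$, let $O_B$ be (\ref{Hloc}) with $G$ replaced by $B$. By the proof of (iii),
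\be
\hat O_B(\tau)=U(\tau_0,\tau)\,\Pi\hat O_B\Pi\,U(\tau,\tau_0)
\ee
defines a self-adjoint Dirac observable. It represents $\int\sqrt h\,B$ on the slice $\phi=\tau$. Conjugating the total volume operator of LQG in the same way gives the volume of this slice, which thus has pure point spectrum at the physical level.

\section{Semiclassical limit}\label{sec:sc}

We first let $\hbar\to0$ on a fixed graph. Let $\Omega$ be the open set of $(\tau,z)$ near which $H_\alpha$ is smooth and no spinor vanishes. Let $z(\tau)$, $\tau_0\le\tau\le\tau_1$, solve Hamilton's equations for $H_\alpha$ in $\Omega$. Suppose that $z_0=z(\tau_0)$ satisfies the matching constraints and that its fluxes sum to zero at each vertex. We associate to it the physical state
\be
\Psi_\hbar=\frac{\Pi\Phi}{\|\Pi\Phi\|},\qquad\Phi=\int_{\K_\alpha}|\varphi z_0\rangle\,d\varphi.\label{state}
\ee

(iv) As $\hbar\to0$, the probability measure $|\langle z|U(\tau,\tau_0)\Psi_\hbar\rangle|^2d\lambda$ concentrates on the orbit $\K_\alpha z(\tau)$. Moreover $\langle\Psi_\hbar|\hat O_B(\tau)\Psi_\hbar\rangle\to O_B(\tau,z(\tau))$, provided that $O_B$ is continuous at this point.

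To prove this we begin with the initial state. By (\ref{overlap}), $\|\Phi\|^2$ is the average of $\exp[(z_0^\dagger y-|z_0|^2)/\hbar]$ over $y\in\K_\alpha z_0$. The real part of the exponent is $-|y-z_0|^2/2\hbar$. Near $z_0$ write $y=e^Yz_0$, with $Y$ in a complement of the stabilizer algebra. The constraints say that $z_0^\dagger Yz_0=0$, and $z_0^\dagger Y^2z_0$ is real. So the imaginary part of the exponent is $O(|y-z_0|^3/\hbar)$. Rescaling $y-z_0$ by $\sqrt\hbar$ shows that $\|\Phi\|^2$ is asymptotic to a positive multiple of a power of $\hbar$. On the other hand,
\be
|\langle z|\Phi\rangle|\le e^{-{\rm dist}(z,\K_\alpha z_0)^2/2\hbar},\qquad
\|(1-\Pi)|z\rangle\|^2\le\sum_ee^{-(|z_e|^2+|\tilde z_e|^2)/\hbar}.\label{tails}
\ee
Hence $\Psi_\hbar$ is well defined for small $\hbar$ and concentrates on $\K_\alpha z_0$. Since $Z^4$ is bounded above by the quantization of $(1+\nu)^4$, the norm $\|Z^2\Psi_\hbar\|$ stays bounded. By (\ref{moment}) and (\ref{bound}), the state $\psi=U(\tau,\tau_0)\Psi_\hbar$ then satisfies
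\be
\int(1+\nu)^4|\langle z|\psi\rangle|^2d\lambda\le C\label{ui}
\ee
uniformly in $\hbar$ and $\tau\in[\tau_0,\tau_1]$.

Choose a smooth function $0\le b_{\tau_0}\le1$ that equals $1$ near $\K_\alpha z_0$ and has support in a small neighborhood of this orbit. Transport it by the classical flow, so that $\partial_\tau b_\tau+\{b_\tau,H_\alpha\}=0$. Its support stays in a compact subset of $\Omega$. Let $H_c$ be $H_\alpha$ multiplied by a function in $C_c^\infty(\Omega)$ that equals $1$ near this subset. We have
\be
\frac d{d\tau}\langle\psi|\hat b_\tau\psi\rangle=\langle\psi|\widehat{\partial_\tau b_\tau}\psi\rangle-\frac2\hbar\,{\rm Im}\,\langle\Pi\hat H_\alpha\psi|\hat b_\tau\psi\rangle.
\ee
By (\ref{tails}), $\|(1-\Pi)\hat b_\tau\|=O(\hbar^\infty)$, and $\|\hat H_\alpha\psi\|$ is bounded by (\ref{ui}). So $\Pi$ can be dropped. The supports of $H_\alpha-H_c$ and $b_\tau$ are a positive distance apart. The Schur test for the kernel (\ref{overlap}), together with (\ref{ui}), shows that replacing $H_\alpha$ by $H_c$ also costs only $O(\hbar^\infty)$.

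We now use Coburn's estimate \cite{Co92}: for $a,b\in C_c^\infty(\mathbb C^d)$,
\be
\big\|[\hat a,\hat b]-i\hbar\widehat{\{a,b\}}\big\|\le C\hbar^2,
\ee
uniformly for $a,b$ in bounded sets. It yields $\frac d{d\tau}\langle\psi|\hat b_\tau\psi\rangle=O(\hbar)$, and so $\langle\psi|\hat b_\tau\psi\rangle\to1$. The support of $b_\tau$ can be taken arbitrarily close to $\K_\alpha z(\tau)$, which proves the concentration. The convergence of expectation values follows from (\ref{ui}), the bound $|O_B|\le C(1+\nu)^{3/2}$, and the invariance of $O_B$.

We next refine the graph. Let $\Sigma=(\mathbb R/2\pi\mathbb Z)^3$, and let $\alpha_M$ be the cubic graph with $M^3$ vertices and spacing $\mu=2\pi/M$. On the edge from $x$ to $x+\mu e_a$ we write
\be
g_a(x)=\exp(\mu A_a(x)),\qquad X^a(x)=\mu^2E^a(x).\label{sample}
\ee
The fluxes sum to zero at $x$ if and only if
\be
\mathcal G_\mu(x)\equiv\frac1\mu\sum_a\Big[E^a(x)-\big(\Ad(e^{-\mu A_a})E^a\big)(x-\mu e_a)\Big]=0.\label{lgauss}
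\ee
Let $u_*=(A_*,E_*)$ be a smooth solution of the constraints and of Hamilton's equations for (\ref{Hcl}) on $[\tau_0,\tau_1]$. As lattice data at $\tau_0$ we take
\be
E=E_*,\qquad A_a(x-\mu e_a)=A_{*a}(x-\mu e_a)+c(x)\times E_{*a}(x),\label{data}
\ee
where $E_{*a}$ is dual to $E_*^a$. Then $\mathcal G_\mu(x)$ involves $c$ only at the point $x$, and it reduces to $-2c(x)$ at $\mu=0$. The implicit function theorem gives a solution $c(x)$ of (\ref{lgauss}) that is $O(\mu)$ with all its derivatives. If $u_*$ is analytic in $x$, then $c$ is analytic and $O(\mu)$ on a fixed complex neighborhood of $\Sigma$.

Let $\Psi_{\hbar,M}$ be the state (\ref{state}) for these data, and put
\be
O_M(\tau)=\lim_{\hbar\to0}\langle\Psi_{\hbar,M}|\hat O_B(\tau)\Psi_{\hbar,M}\rangle,\qquad O_*(\tau)=\int_\Sigma d^3x\sqrt{h_*}\,B(\tau,k_*,r_*).
\ee
The continuum limit is described by the following two statements.

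(v) Consider an $f(\R)$ theory, or any theory (\ref{action}) with $\beta>0$, quantized by (\ref{Hav}). Suppose that $u_*$ extends to a complex neighborhood of $\Sigma$, holomorphically in $x$ and continuously in $\tau$. Then there are $\tau_2>\tau_0$ and $C$, independent of $M$, such that for all large $M$ the limit $O_M(\tau)$ exists on $[\tau_0,\tau_2]$ and
\be
\sup_{\tau_0\le\tau\le\tau_2}|O_M(\tau)-O_*(\tau)|\le C\,\frac{(\ln M)^C}M.\label{main}
\ee
The time $\tau_2$ does not depend on $B$. The lattice fields $(A,E)$ on which the state concentrates differ from $u_*$ by a quantity of the same order, and so does their diffeomorphism constraint $V_a$ from zero.

(vi) Consider any regular branch, for instance of a Horndeski theory, quantized by (\ref{Hloc}). For large $M$ the limit $O_M(\tau)$ exists and is smooth on an interval starting at $\tau_0$, which may depend on $M$. For every $l\ge0$,
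\be
\frac{d^lO_M}{d\tau^l}(\tau_0)=\frac{d^lO_*}{d\tau^l}(\tau_0)+O(1/M).
\ee
If $u_*$ is independent of $x$, then $O_M=O_*+O(1/M)$ on the whole interval $[\tau_0,\tau_1]$.

The hypothesis of (v) holds for every real analytic solution with spacelike level surfaces $\Sigma$ of $\phi$, since the zero shift coordinates and the triad are obtained by solving analytic ordinary differential equations. By (iv), statements (v) and (vi) reduce to statements about the classical flow of $H_{\alpha_M}$. These are proved in the Appendix.

\section{Concluding remarks}\label{sec:con}

The constraint operators of \cite{Zh11b} showed that the quantum dynamics of $f(\R)$ gravity can be formulated in LQG. The present results go further in three respects. First, for every smooth $f$ with $f'>0$ and $f''\neq0$, the reduced theory has a physical Hilbert space, self-adjoint Dirac observables and a unique unitary evolution. Secondly, this evolution converges to inhomogeneous solutions of the full nonlinear field equations, with the error (\ref{main}), and no matter has been added to serve as a reference. Thirdly, the unitary theory extends to regular branches of the Horndeski class and of the theories (\ref{Lh}) beyond it.

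The scope of these results should be kept in mind. The Hamiltonian constraint is solved before quantization, and we do not claim equivalence with the constraint operators of \cite{Zh11b}. The clock requires a timelike gradient, so solutions with constant $\R$ and turning points of $\phi$ are not described. Uniqueness in (i) refers to a given operator. The operator itself depends on the charts and cutoffs, preserves graphs, and vanishes on graphs without a cubic patch. As usual for graph-preserving dynamics, group averaging does not exclude states peaked on data with $V_a\neq0$. Statement (v) shows that the constraint is preserved in the limit when it holds initially.

The limits are taken in a definite order, with $\hbar\to0$ first. Convergence in (v) is proved on the 3-torus, for analytic data, and up to a time $\tau_2$ that may be smaller than $\tau_1$. For inhomogeneous Horndeski solutions we have proved only (vi). It remains open whether (v) extends to smooth data and to the whole slab, and how the evolution behaves at a turning point of the clock.

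\section*{Appendix}

\emph{Lattice expressions.} For $M\ge5$ every 4-cycle of $\alpha_M$ is a lattice square. A chart therefore maps parallel grid edges in the same layer to equal steps, and edges of different directions to orthogonal steps. By injectivity it is the restriction of one of the 48 lattice isometries that send the origin to $v$.

We regard $u=(A,E)$ in (\ref{sample}), and an auxiliary function $n$, as defined for all $x\in\Sigma$. Let $\Sh_a$ be translation by $\mu e_a$, and from now on let $D_a=(\Sh_a-1)/\mu$. By a \emph{coefficient} we mean a function of $\tau$, $\mu$ and finitely many translates of $E$, $\mu A$ and $n$. It must be smooth in $\tau$ and polynomial in $n$. It must be analytic in the other arguments near the set where $\mu=0$, $\mu A=0$, and the translates of $E$ coincide and are invertible.

Give weight $l$ to an $l$-th difference of $E$ or $n$, for $l\ge1$, and weight $l+1$ to an $l$-th difference of $A$, for $l\ge0$. Let $\C_j$ consist of the finite sums of coefficients times monomials of weight at most $j$ in translates of these differences. Then
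\be
\C_j\C_l\subset\C_{j+l},\qquad D_a\C_j\subset\C_{j+1},\qquad\mu\,\C_{j+1}\subset\C_j.\label{rules}
\ee
The second inclusion follows from the discrete Leibniz rule and
\be
D_aF(y)=\int_0^1\partial F\big(y+t(\Sh_ay-y)\big)dt\cdot D_ay.\label{had}
\ee
The third follows from $\mu D_a=\Sh_a-1$. Each $P\in\C_j$ has a limit $P_0$, obtained by setting $\mu=0$, $\Sh_a=1$ and $D_a=\partial_a$. On smooth fields $P=P_0+O(\mu)$.

In the chart aligned with the axes, (\ref{latk}) shows that $\mu^{-3}\sqrt h\in\C_0$, $k\in\C_1$ and $r\in\C_2$. Their limits are the continuum quantities of the same names. Reflection of the $a$-th axis makes the replacements
\be
E^a\to-\Sh_a^{-1}\Ad(e^{-\mu A_a})E^a,\qquad A_a\to-\Sh_a^{-1}A_a,\qquad D_a\to-\Sh_a^{-1}D_a.
\ee
These preserve each $\C_j$ and reduce to a change of coordinates at $\mu=0$. So the same conclusions hold in all 48 charts.

For $H=\mu^3\sum_xP$, write $\delta H/\delta E=\mu^{-3}\partial H/\partial E(x)$, and similarly for $A$. Summation by parts and (\ref{rules}) show, for $P\in\C_2$, that $\delta H/\delta E\in\C_2$ and $\delta H/\delta A\in\C_1$. Their limits are the continuum variational derivatives. By (\ref{hf}), Hamilton's equations on each edge are
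\be
\dot A=\gamma J\,\frac{\delta H}{\delta E},\qquad\dot E=-\gamma J^T\frac{\delta H}{\delta A}+\gamma\mu\,\frac{\delta H}{\delta E}\times E,\label{lateq}
\ee
where the matrix $J$ is analytic in $\mu A$ and equals $1$ at $\mu A=0$. Consequently,
\be
P\in\C_2\quad\Longrightarrow\quad\dot E\in\C_1,\quad\dot A\in\C_2.\label{orders}
\ee

\emph{Proof of (vi).} The values of $(\tau,k,r,h/s^3)$ on the data (\ref{data}) approach a compact subset of $\mathcal O\times(0,\infty)$. So for large $M$ the cutoffs equal $1$ near these data, and the data lie in $\Omega$. Call an expression \emph{regular} if it is a smooth function of $\tau$ and of finitely many elements of the classes $\C_j$. The densities of $H^{\rm loc}$ and $O_B$ are regular. By (\ref{had}), regular expressions are closed under differences and under variational derivatives, and these operations commute with taking the limit. Hence the right sides of (\ref{lateq}) are regular and tend to the continuum equations.

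By induction, the $l$-th time derivative of $O_B$ along the lattice flow is the Riemann sum of a regular expression. Its limit is the density of the $l$-th derivative of $O_*$. Since the data differ from $u_*$ by $O(\mu)$ in every $C^l$ norm, the first claim follows from (iv).

If $u_*$ is independent of $x$, so are the data (\ref{data}) and their evolution. Then (\ref{lateq}) is a finite system of ordinary differential equations that is smooth in $\mu$ at $\mu=0$. Smooth dependence on parameters gives the second claim.

\emph{Propagation of $\Theta$ and $V_a$.} The flow of (\ref{Hst}) is that of
\be
H_n=\frac1\tau\int_\Sigma d^3x\,(\ell-n\Theta),\label{Hn}
\ee
with $n=\frac12\sqrt{\beta/\Theta}$ inserted after the variation. We need the continuum flow of $H_n$ for an arbitrary function $n$. In metric variables, with $p=h_{ab}p^{ab}$,
\be
\ell=-p,\qquad\Theta=-6\big(p_{ab}p^{ab}-\tfrac12p^2\big)+\tfrac32\tau^2hR-\tfrac32\tau\xi h.
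\ee
The function $\int\ell$ generates $\delta h_{ab}=-h_{ab}$ and $\delta p^{ab}=p^{ab}$. This leaves $V_a$ and the first term of $\Theta$ fixed, and gives $\delta(hR)=-2hR$ and $\delta h=-3h$. Hence
\be
\partial_\tau\Theta+\frac1\tau\Big\{\Theta,\int\ell\Big\}=\frac32\Big(2\xi-\tau\frac{d\xi}{d\tau}\Big)h,
\ee
and the curvature has dropped out.

Write $\Theta[n]=\int n\Theta$ and $Q^{ab}=E^a\cdot E^b=hh^{ab}$. In $\{\Theta[n_1],\Theta[n_2]\}$ the terms without derivatives of $n_1,n_2$ cancel. The remaining ones are those of the hypersurface deformation algebra, multiplied by $6\cdot\frac32\tau^2$:
\be
\{\Theta[n_1],\Theta[n_2]\}=9\tau^2\int d^3x\,Q^{ab}V_a(n_1\partial_bn_2-n_2\partial_bn_1).
\ee
Finally, $V_a$ generates diffeomorphisms and $\Theta$ has density weight two. We obtain
\ba
\dot\Theta&=&\frac32\Big(2\xi-\tau\frac{d\xi}{d\tau}\Big)h-9\tau\big[2Q^{ab}V_a\partial_bn+n\,\partial_b(Q^{ab}V_a)\big],\nn\\
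\dot V_a&=&-\frac1\tau\big(n\,\partial_a\Theta+2\Theta\,\partial_an\big).\label{prop}
\ea
In connection variables there are additional terms linear in $\mathcal G$ and its first derivatives. The important feature of (\ref{prop}) is that it is of first order in $\Theta$, $V_a$, $n$ and $E$, and does not contain $A$ otherwise.

\emph{Proof of (v).} Where the cutoffs are inactive, $\ell_v=\mu^3\ell_\mu$ and $\Theta_v=\mu^6\Theta_\mu$, where $\ell_\mu\in\C_1$ and $\Theta_\mu\in\C_2$ have the limits $\ell$ and $\Theta$. Since $\Av$ is symmetric, the flow of (\ref{Hav}) is then
\be
\dot u=\mathcal F_\mu(u,n),\qquad n=\frac{\sqrt\beta}2\,\Av\big[(\Av\Theta_\mu(u))^{-1/2}\big].\label{flow}
\ee
Here $\mathcal F_\mu$ is the vector field (\ref{lateq}) for $P=(\ell_\mu-n\Theta_\mu)/\tau$ at fixed $n$. It obeys (\ref{orders}), and its limit $\mathcal F_0$ is the vector field of (\ref{Hn}).

Put $\kappa=(\ln M)^2$ and $\delta=1/\kappa$, and write $|q|=\sum_a|q_a|$ for $q\in\mathbb Z^3$. The Laplacian on $\alpha_M$ has the eigenvalues $4\sum_a\sin^2(\pi q_a/M)$, with $|q_a|\le M/2$. So the set $\Lambda$ of wave vectors kept by $\Av$ contains all $|q|\le\kappa/C$ and is contained in $|q|\le C\kappa$. For a function $F$ on $\Sigma$, let $\Av F$ be the trigonometric polynomial with wave vectors in $\Lambda$ obtained by applying $\Av$ to the values of $F$ at the vertices.

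With this convention (\ref{flow}) makes sense for all $x\in\Sigma$, and its restriction to the vertices is the lattice flow. On each translate of the lattice, $\mathcal F_\mu$ is generated by a gauge invariant function. Hence $\mathcal G_\mu(x)=0$ is preserved for all $x$.

We use the norms
\be
\|F\|_{\rho,j}=\sum_q|F_q|\,(1+|q|)^je^{\rho|q|},
\ee
where $F_q$ are the Fourier coefficients. Translations are isometries. The operators $D_a$, $\partial_a$ and $(\Sh_a-1)/\mu$ raise $j$ by one, and $(D_a-\partial_a)/\mu$ raises it by two, with bounds uniform in $\mu$. Also
\ba
\|F_1F_2\|_{\rho,j}&\le&C\big(\|F_1\|_{\rho,j}\|F_2\|_{\rho,0}+\|F_1\|_{\rho,0}\|F_2\|_{\rho,j}\big),\nn\\
\|F\|_{\rho-\delta,j}&\le&C\delta^{-j}\|F\|_{\rho,0},\label{alg}
\ea
and the norm with $j=0$ is submultiplicative.

Let $n_*=\frac12\sqrt{\beta/\Theta_*}$. Choose $\rho_0>0$ so small that $u_*$, $\Theta_*^{\pm1/2}$ and the finitely many coefficients that occur, evaluated near $u_*$, are holomorphic and bounded for $|{\rm Im}\,x_a|\le3\rho_0$. All starred quantities are then bounded in each norm $\|\cdot\|_{2\rho_0,j}$. Let $F$ be one of these analytic functions and $y_*$ its starred argument. Expanding $F$ in a power series and using (\ref{alg}), we find for $\rho\le\rho_0$ that
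\be
\|F(y)-F(y_*)\|_{\rho,j}\le C\|y-y_*\|_{\rho,j}\label{comp}
\ee
whenever $\|y-y_*\|_{\rho,0}$ is below a fixed threshold.

Restriction to the lattice moves each Fourier mode to a congruent wave vector that is no longer than the original one. Therefore, for $\delta\le\rho\le\rho_0$,
\ba
&&\|\Av F\|_{\rho,j}\le\|F\|_{\rho,j},\qquad\|\Av F\|_{\rho,j}\le C\|F\|_{\rho-\delta,j},\nn\\
&&\|(1-\Av)F\|_{\rho,j}\le2e^{-\rho_0\kappa/C}\|F\|_{2\rho_0,j}\le C\mu\|F\|_{2\rho_0,j}.\label{Sest}
\ea
The second estimate holds because $e^{\delta|q|}\le C$ on $\Lambda$.

Let $\rho(\tau)=\rho_0-\lambda_0(\tau-\tau_0)$, with $\lambda_0$ to be chosen, and restrict $\tau$ so that $\rho\ge\rho_0/2$. Let $u$ solve (\ref{flow}) with the data (\ref{data}). Let $\Theta$ and $V$ denote the \emph{continuum} expressions evaluated on $u$. For $j=0,1$ define
\be
\N_j=\|E-E_*\|_{\rho,j+1}+\|A-A_*\|_{\rho,j}+\|\Theta-\Theta_*\|_{\rho-\delta,j+1}+\|V\|_{\rho-\delta,j+1}.
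\ee
We write $\epsilon_M$ for any quantity bounded by $C\mu\kappa^C$. Initially $\N_0\le\epsilon_M$. Assume that $\N_0\le\eta_0$ for a small fixed $\eta_0$, and that $M$ is large. The constants in the following four steps do not depend on $M$ or $\lambda_0$.

First, let $P$ be one of our lattice expressions. Pass from $P$ to $P_0$ by replacing, one at a time, $\Sh_a$ by $1$, $D_a$ by $\partial_a$, and $\mu$ by $0$. Each replacement costs a factor $\mu$ and finitely many derivatives. By (\ref{alg}) and (\ref{comp}),
\be
\|P(u,n)-P_0(u,n)\|_{\rho-\delta,l}\le\epsilon_M\label{cons}
\ee
for each fixed $l$, provided that $\|n\|_{\rho,0}$ is bounded if $n$ occurs in $P$. In particular this bounds $\Theta_\mu(u)-\Theta$. It also bounds $\mathcal G(u)$, because $\mathcal G_\mu(u)=0$.

Secondly, write
\be
\Av\Theta_\mu-\Theta_*=\Av(\Theta_\mu-\Theta)+\Av(\Theta-\Theta_*)-(1-\Av)\Theta_*.
\ee
By (\ref{Sest}) and (\ref{cons}), its $(\rho-\delta,j+1)$ norm is at most $\N_j+\epsilon_M$. Apply (\ref{comp}) to the inverse square root at radius $\rho-\delta$. The outer $\Av$ in (\ref{flow}) then restores the radius $\rho$, by the second estimate in (\ref{Sest}). This gives
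\be
\|n-n_*\|_{\rho,j+1}\le C\N_j+\epsilon_M,\qquad j=0,1.\label{nest}
\ee
In particular $n$ is bounded, as required in (\ref{cons}).

Thirdly, by (\ref{orders}), $\dot E$ is an analytic function of translates of $E$, $DE$, $A$, $n$ and $Dn$. These are all close to their starred values in the $(\rho,0)$ norm. The velocity $\dot A$ is such a function plus terms linear in $D^2E$, $DA$ and $D^2n$, with coefficients in $\C_0$. Moreover $\mathcal F_\mu(u_*,n_*)-\mathcal F_0(u_*,n_*)=O(\mu)$. Eqs.~(\ref{alg}), (\ref{comp}) and (\ref{nest}) therefore give
\be
\|\dot E-\dot E_*\|_{\rho,1}+\|\dot A-\dot A_*\|_{\rho,0}\le C\N_1+\epsilon_M.\label{est1}
\ee

Fourthly, differentiate $\Theta$ and $V$ along (\ref{flow}). The result is (\ref{prop}) plus terms linear in $\mathcal F_\mu-\mathcal F_0$, in $\mathcal G$, and in their derivatives. By (\ref{cons}) and (\ref{alg}), these extra terms are $\epsilon_M$ in the $(\rho-\delta,1)$ norm. The starred fields satisfy (\ref{prop}) exactly, with $V_*=0$. Subtract the two systems. Since (\ref{prop}) is of first order, (\ref{alg}), (\ref{comp}) and (\ref{nest}) yield
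\be
\|\dot\Theta-\dot\Theta_*\|_{\rho-\delta,1}+\|\dot V\|_{\rho-\delta,1}\le C\N_1+\epsilon_M.\label{est2}
\ee

The time derivative of the weight $e^{\rho|q|}$ contributes $-\lambda_0(\N_1-\N_0)$ to that of $\N_0$. Adding (\ref{est1}) and (\ref{est2}), we find for the upper right derivative
\be
\frac{d\N_0}{d\tau}\le(C-\lambda_0)\N_1+\lambda_0\N_0+\epsilon_M.
\ee
Choose $\lambda_0=C$ and $\tau_2=\min\{\tau_1,\tau_0+\rho_0/2\lambda_0\}$. Gronwall's inequality gives $\N_0\le\epsilon_M$ for as long as $\N_0\le\eta_0$ and $\tau\le\tau_2$.

For fixed $\mu$, (\ref{flow}) is a locally Lipschitz ordinary differential equation in the Banach space of any fixed radius. While $\N_0\le\eta_0/2$, its local existence time is bounded below in terms of $\mu$ and $\eta_0$. Each local solution has finite $\N_1$ at the smaller radii reached at later times, which justifies the differentiation above. For large $M$ we have $\epsilon_M<\eta_0/2$. Thus the solution continues to $\tau_2$ and satisfies $\N_0\le\epsilon_M$ throughout.

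Since $\rho\ge\rho_0/2$, it follows that $u-u_*$ and $V$ are $\epsilon_M$ in every $C^l$ norm. So $(\tau,k,r,h/s^3)$ and $(\Av\Theta)_v/w$ stay in compact subsets of $\mathcal O\times(0,\infty)$ and $(0,\infty)$ that do not depend on $M$. For large $M$ the cutoffs are therefore inactive. The restriction of $u$ to the vertices lifts to a trajectory of (\ref{Hav}) in $\Omega$, and (iv) applies to it. Along this trajectory $O_B$ is a Riemann sum that differs from $O_*(\tau)$ by $\epsilon_M$. This proves (\ref{main}) and completes the proof of (v).

\end{document}
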